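\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[hmargin=1in,vmargin=1in,nohead]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Def}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newenvironment{pf}{\noindent\textit{Proof.}}{$\square$\par\medskip}

\title{\bf Generalized Fleming-Viot processes and superprocesses: a universal comparison, polar sets and local extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Fleming-Viot process can be obtained from a branching process by normalization and time change only in the stable case. We establish a different link, which holds for every reproduction measure $\Lambda_1$, every immigration measure $\Lambda_0$, every Feller mutation and every bounded selection. For any non-negative linear functional $F$ of the path up to time $t$, the values of $1-\EE[e^{-F}]$ for the Fleming-Viot process and for the associated superprocess agree within a factor $e^{Kt}$, with an explicit constant $K$. The two processes therefore hit every set with comparable probabilities. For Brownian mutation we deduce a capacity criterion for polar sets, and a necessary and sufficient condition on $\Lambda_1$ for the existence of a density. We then give an integral test, valid in all critical cases, which decides whether the descendants of immigrants can disappear, and we describe the times at which they do. The same test decides whether there are exceptional times with finitely many types. This extends Schmuland's theorem to all $\Lambda$-Fleming-Viot processes.
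\end{abstract}

\noindent{\bf Key words.} Generalized Fleming-Viot process, superprocess, immigration, hitting probabilities, boundary classification, exceptional times.

\section{Introduction}
Donnelly and Kurtz \cite{DK} and Bertoin and Le Gall \cite{BLG1} constructed the generalized Fleming-Viot processes, which describe populations of constant size whose genealogies are $\Lambda$-coalescents. Foucart \cite{F} added immigration. His processes depend on a pair $M=(\Lambda_0,\Lambda_1)$ of finite measures on $[0,1]$, where $\Lambda_0$ governs immigration and $\Lambda_1$ governs reproduction. The aim of this work is to relate all these processes to branching processes. To see why a relation should exist, consider a few rare families in a large population. They hardly feel the constraint on the total size, and should evolve almost independently. Whether a type dies out, or whether a small set of types is ever visited, is decided by rare families. One thus expects the same answers as for a branching population.

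An exact link is known in special cases. It goes back to Konno and Shiga \cite{KS}, Etheridge and March \cite{EM} and Perkins \cite{Per} for the classical process. Birkner \textit{et al.} \cite{7} showed that a normalized branching process is a time-changed generalized Fleming-Viot process exactly when the branching is stable. Foucart and H\'enard \cite{FH} treated stable immigration, as proposed in \cite{F}. Even in these cases the time change generally alters the speed of mutation. For a general $\Lambda$, the limit theorems of \cite{BLG3} and the small-time coupling of Berestycki, Berestycki and Limic \cite{BBL} concern the model without mutation. Blath \cite{Bl} proposed to use the stable link to obtain path properties. Hughes and Zhou \cite{HZ} discuss this programme and the general belief that Fleming-Viot processes and superprocesses have similar paths. They point out two obstacles: the exact link is confined to Beta measures, and there is no useful formula for the Laplace functional of a Fleming-Viot process. Support properties have accordingly been proved one at a time from the lookdown construction \cite{LZ,HZ}.

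We show that the Laplace functional of the superprocess can be used for the Fleming-Viot process itself. Let $Z$ be a generalized Fleming-Viot process with immigration, mutation and selection of strength at most $\beta$. Let $X$ be the superprocess with the same mutation and initial state, and with the branching and immigration mechanisms given by $M$. Our main result (Theorem \ref{main}) is that
$$e^{-Kt}\,\EE\big[1-e^{-F(X)}\big]\leq \EE\big[1-e^{-F(Z)}\big]\leq e^{Kt}\,\EE\big[1-e^{-F(X)}\big],\qquad K=(\Lambda_0+\Lambda_1)([0,1])+\beta,$$
for every non-negative linear functional $F$ of the path on $[0,t]$. There is no time change and no assumption on $M$. Since $K$ does not depend on $F$, we may let $F$ take the value $+\infty$. It follows that the supports of $Z$ and $X$ hit every Borel set with comparable probabilities (Theorem \ref{hit}).

The proof is short. We use the solution of the log-Laplace equation as a test function for a process that is not branching. This device is familiar for stochastic heat equations, see Mueller and Perkins \cite{MP}, Tribe \cite{Tr} and Barnes, Mytnik and Sun \cite{BMS}. Our observation is that here the error is bounded uniformly in the test function, for all $M$.

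We first apply the comparison to Brownian mutation. Dynkin's characterization of polar sets by Bessel capacities \cite{Dy} carries over to Fleming-Viot processes (Theorem \ref{polar}). We also determine, for every $\Lambda_1$ and in every dimension, whether $Z_t$ has a density (Theorem \ref{dens}).

Next, we return to immigration. The extinction of the initial types was settled in \cite{F}. We ask the opposite question: can the descendants of immigrants disappear, although new immigrants keep arriving? Feller \cite{Fe} answered it for the Wright-Fisher diffusion, and Foucart and Uribe Bravo \cite{FU} for continuous-state branching processes with immigration (CBI processes). Foucart and Zhou \cite{FZ} obtained a negative answer when $\Lambda_0=\theta\delta_0$ and $\Lambda_1$ has no atom at $0$ or $1$; see also \cite{F2} for a phase transition in the dual process. We give a necessary and sufficient condition for general $M$, with selection (Theorem \ref{test}), and we estimate the potential density of the zero set (Theorem \ref{zero}). Finally, Schmuland \cite{Sc} proved that the classical infinitely-many-alleles model has exceptional times with finitely many types if and only if the mutation rate is below a threshold. Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} proved that Beta-Fleming-Viot processes have no such times. Theorem \ref{fam} treats general $M$. At Schmuland's critical rate, both behaviours turn out to be possible.

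\medskip
\noindent\textbf{Outline.} Section 2 introduces the two classes of processes. In Section 3 we compare their Laplace functionals and hitting probabilities. Section 4 deals with Brownian mutation. In Section 5 we study the local extinction of immigrants and the number of families. The integral test stated there is proved in Section 6.

\section{Two population models with immigration}
We first fix some notation. The type space $E$ is a compact metric space; $\RR^d$ is included by adding a point at infinity. We write $\mathcal{M}_1$ for the probability measures on $E$, $\br{\mu,f}=\int f\,d\mu$, and $e_f(\mu)=e^{-\br{\mu,f}}$. The total mass of a measure $\Lambda$ is $|\Lambda|$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. Filtrations satisfy the usual conditions.

\subsection{Generalized Fleming-Viot processes with immigration}
The model has the following parameters.
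\begin{itemize}
\item A pair $M=(\Lambda_0,\Lambda_1)$ of finite measures on $[0,1]$. We put $c_i=\Lambda_i(\{0\})$.
\item A law $\gamma\in\mathcal{M}_1$ for the type of an immigrant.
\item A conservative Feller semigroup $(S_t)$ on $C(E)$ with generator $(A,D(A))$, for mutation.
\item A Borel fitness function $\sigma:\mathcal{M}_1\times E\to[0,\beta]$.
\end{itemize}
Let $G(\mu)=g(\br{\mu,f})$ with $g\in C^2(\RR)$ and $f\in D(A)$. Writing $m=\br{\mu,f}$, we set
\begin{align*}
\mathcal{L}G(\mu)={}&g'(m)\,\br{\mu,Af+\sigma(\mu,\cdot)(f-m)}\\
&+\int_{[0,1]}\frac{\Lambda_1(dr)}{r^2}\int\mu(dx)\,[G((1-r)\mu+r\delta_x)-G(\mu)]\\
&+\int_{[0,1]}\frac{\Lambda_0(dr)}{r}\int\gamma(dx)\,[G((1-r)\mu+r\delta_x)-G(\mu)].
\end{align*}
Here and below, the functions integrated against $\Lambda_i(dr)$ are extended to $r=0$ by continuity.

\begin{Def}
An $M$-generalized Fleming-Viot process with immigration (GFVI) is a c\`adl\`ag $\mathcal{M}_1$-valued process $Z$, adapted to a filtration $(\mathcal{F}_t)$, such that $G(Z_t)-\int_0^t\mathcal{L}G(Z_s)ds$ is a martingale for all such $G$.
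\end{Def}
The processes of \cite{F} correspond to $E=[0,1]$, $\gamma=\delta_0$, $A=0$ and $\sigma=0$. The $\Lambda$-Fleming-Viot processes with mutation of \cite{DK,HZ} correspond to $\Lambda_0=0$ and $\sigma=0$. The comparison applies to any solution of the martingale problem, and uniqueness is not needed. Throughout the paper,
$$K:=|\Lambda_0|+|\Lambda_1|+\beta .$$

\subsection{The associated superprocess}
For $u\in\RR$, define
$$\Psi(u)=\int_{[0,1]}(e^{-ur}-1+ur)\frac{\Lambda_1(dr)}{r^2},\qquad \Phi(u)=\int_{[0,1]}(1-e^{-ur})\frac{\Lambda_0(dr)}{r}.$$
The function $\Psi$ is convex, with $\Psi(0)=\Psi'(0)=0$, and $\Psi(u)/u^2\to c_1/2$ as $u\to\infty$. For $u\geq0$ we have $\Phi(u)\leq|\Lambda_0|u$ and
\begin{equation}\label{psi}
\Psi(u)\asymp\int_{[0,1]}\min(u^2,u/r)\,\Lambda_1(dr).
\end{equation}
For a bounded Borel function $f\geq0$, let $V_tf$ be the non-negative locally bounded solution of
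\begin{equation}\label{mild}
V_tf=S_tf-\int_0^tS_{t-s}\Psi(V_sf)\,ds,
\end{equation}
and put $\kappa_t(f)=\exp(-\int_0^t\br{\gamma,\Phi(V_sf)}ds)$.

\begin{Def}
The associated superprocess is the c\`adl\`ag Markov process $X$, with values in the finite measures on $E$, whose semigroup $(Q_t)$ is given by $Q_te_f=\kappa_t(f)\,e_{V_tf}$.
\end{Def}
We refer to \cite{Li} for its construction. The operators $V_t$ preserve non-negative continuous functions. If moreover $f\in D(A)$, then $V_tf\in D(A)$, the map $t\mapsto V_tf$ is continuously differentiable in $C(E)$, and $\partial_tV_tf=AV_tf-\Psi(V_tf)$. This only requires $\Psi$ to be continuously differentiable, see Theorem 6.1.5 in \cite{Pa}.

\section{Comparison of the two models}
\subsection{Laplace functionals}
The following lemma says that the two generators almost agree on exponentials.

\begin{lem}\label{key}
For every non-negative $f\in D(A)$ and every $\mu\in\mathcal{M}_1$,
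$$\mathcal{L}e_f(\mu)=e_f(\mu)\big[\br{\mu,\Psi(f)-Af}-\br{\gamma,\Phi(f)}\big]+R_f(\mu),\qquad |R_f(\mu)|\leq K(1-e_f(\mu)).$$
\end{lem}
\begin{pf}
Let $m=\br{\mu,f}$. The mutation terms agree. We compare the other terms for $r>0$; the bounds extend to $r=0$ by continuity.

Put $a=\br{\mu,e^{-rf}}$. A reproduction event of size $r$ contributes $e^{-m}(e^{rm}a-1)$ to $\mathcal{L}e_f(\mu)$, and $e^{-m}(a-1+rm)$ to $e_f(\mu)\br{\mu,\Psi(f)}$. The difference is $e^{-m}D_r$, where
$$D_r=(e^{rm}-1)a-rm.$$
Since $\mu$ is a probability and $f\geq0$, Jensen's inequality gives $e^{-rm}\leq a\leq1$. Hence $1-e^{-rm}-rm\leq D_r\leq e^{rm}-1-rm$, and
\begin{equation}\label{D}
|D_r|\leq e^{rm}-1-rm\leq r^2(e^m-1).
\end{equation}
Reproduction thus contributes at most $|\Lambda_1|(1-e^{-m})$ to $|R_f(\mu)|$.

For an immigration event of size $r$, the difference is
\begin{equation}\label{imm}
e^{-m}(e^{rm}-1)\br{\gamma,e^{-rf}},
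\end{equation}
which lies between $0$ and $r(1-e^{-m})$. Immigration thus contributes at most $|\Lambda_0|(1-e^{-m})$.

Finally, $\br{\mu,\sigma f}$ and $m\br{\mu,\sigma}$ both lie in $[0,\beta m]$. Selection therefore contributes at most $\beta me^{-m}\leq\beta(1-e^{-m})$.
\end{pf}

\begin{prop}\label{step}
For $0\leq s\leq t$ and every bounded Borel function $f\geq0$, almost surely,
$$e^{-K(t-s)}\big(1-Q_{t-s}e_f(Z_s)\big)\leq\EE[1-e_f(Z_t)\,|\,\mathcal{F}_s]\leq e^{K(t-s)}\big(1-Q_{t-s}e_f(Z_s)\big).$$
\end{prop}
\begin{pf}
Suppose first that $f\in D(A)$. Set $G(s,\mu)=Q_{t-s}e_f(\mu)$ and $Y_s=G(s,Z_s)$. The function $\partial_sG$ is jointly continuous, and $s\mapsto\mathcal{L}G(s,\cdot)$ is continuous in the supremum norm. Hence $Y_s-\int_0^s(\partial_u+\mathcal{L})G(u,Z_u)du$ is a martingale (Lemma 4.3.4 in \cite{EK}). By the equation for $V_tf$, the time derivative cancels the main term in Lemma \ref{key}. Thus
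\begin{equation}\label{mart}
Y_s-\int_0^s\kappa_{t-u}(f)\,R_{V_{t-u}f}(Z_u)\,du,\qquad 0\leq s\leq t,
\end{equation}
is a martingale. The absolute value of the integrand is at most $K(\kappa_{t-u}(f)-Y_u)\leq K(1-Y_u)$. Therefore $e^{Ks}(1-Y_s)$ is a submartingale and $e^{-Ks}(1-Y_s)$ is a supermartingale. As $Y_t=e_f(Z_t)$, this is the claim.

Both inequalities are preserved under bounded pointwise limits of $f$. A non-negative continuous $f$ is the uniform limit of the non-negative functions $n(n-A)^{-1}f\in D(A)$. The inequalities thus extend to continuous $f$, and then to bounded Borel $f$.
\end{pf}

We can now state the main result. Let $\eta$ be a finite measure on $[0,t]$ and let $f:[0,t]\times E\to[0,\infty]$ be Borel. For a measure-valued path $W$, put
$$F(W)=\int_{[0,t]}\br{W_s,f(s,\cdot)}\,\eta(ds).$$

\begin{thm}\label{main}
Let $Z$ be any GFVI and $X$ the associated superprocess, both started from $\mu\in\mathcal{M}_1$. For all $t$, $\eta$ and $f$ as above,
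$$e^{-Kt}\,\EE\big[1-e^{-F(X)}\big]\leq \EE\big[1-e^{-F(Z)}\big]\leq e^{Kt}\,\EE\big[1-e^{-F(X)}\big].$$
\end{thm}
\begin{pf}
Let $\xi\in[0,1]$ be $\mathcal{F}_s$-measurable. Since $1-\xi y=(1-\xi)+\xi(1-y)$, Proposition \ref{step} shows that $\EE[1-\xi e_g(Z_u)\,|\,\mathcal{F}_s]$ lies within a factor $e^{\pm K(u-s)}$ of
$$1-\xi\,\kappa_{u-s}(g)\,e_{V_{u-s}g}(Z_s),$$
for $u\geq s$ and bounded Borel $g\geq0$. For $X$, the corresponding two quantities are equal.

Consider $F(W)=\sum_{i=0}^n\br{W_{t_i},f_i}$ with $0=t_0<\dots<t_n\leq t$ and bounded $f_i$. Conditioning on $\mathcal{F}_{t_{n-1}}$ removes the last time, replaces $f_{n-1}$ by $f_{n-1}+V_{t_n-t_{n-1}}f_n$, and multiplies the exponential by a constant in $[0,1]$. This constant can be included in $\xi$ at the next step. After $n$ steps we reach $\EE[1-e^{-F(X)}]$, and the accumulated factor is $e^{\pm Kt_n}$.

If $f$ is finite and continuous and $\eta$ is arbitrary, we move the mass of $\eta$ to the right endpoints of a fine partition of $[0,t]$, and use the right-continuity of the paths. Bounded pointwise limits give all bounded Borel $f$, and monotone limits give the general case.
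\end{pf}

\begin{rem}\rm
The constant cannot be improved in general. Take $A=0$, $\sigma=0$, $\Lambda_0=0$, $\Lambda_1=\delta_1$, $\eta=\delta_t$ and $f=\infty\cdot1_B$, with $\mu(B)=x>0$. The process $X_t(B)$ never vanishes, whereas $\PP(Z_t(B)>0)=e^{-t}+x(1-e^{-t})$. The lower bound is attained as $x\to0$.
\end{rem}

\begin{rem}\rm
Simultaneous multiple collisions can be allowed. Suppose that, at rate $\nu(ds)$, the state $\mu$ jumps to $(1-|s|)\mu+\sum_is_i\delta_{x_i}$, where $s$ is a mass-partition, $|s|=\sum_is_i$, and the $x_i$ are independent with law $\mu$. Add $\int\sum_i(e^{-us_i}-1+us_i)\nu(ds)$ to $\Psi(u)$. With $a_i=e^{s_im}\br{\mu,e^{-s_if}}-1\in[0,e^{s_im}-1]$, the quantity $D_r$ in Lemma \ref{key} becomes
$$\Big(\prod_i(1+a_i)-1-\sum_ia_i\Big)+\sum_iD_{s_i}.$$
The first term is non-negative and non-decreasing in each $a_i$. By (\ref{D}), the absolute value of the whole expression is at most $e^{|s|m}-1-|s|m\leq|s|^2(e^m-1)$. Theorem \ref{main} thus holds with $\int|s|^2\nu(ds)$ added to $K$. This integral is finite exactly for the regular $\Xi$-coalescents of Limic \cite{Lim}.
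\end{rem}

\subsection{Hitting probabilities}
Let $\mathcal{S}(W)$ be the closed support in $[0,t]\times E$ of the measure $\eta(ds)W_s(dx)$. For $\eta=\delta_t$, it is $\{t\}\times{\rm supp}\,W_t$. When $\eta$ is the Lebesgue measure, it is the closed graph of $W$ before time $t$. The projection of this graph on $E$ is the range $\mathcal{R}_t(W)$, that is, the closure of $\bigcup_{s<t}{\rm supp}\,W_s$.

\begin{thm}\label{hit}
In the setting of Theorem \ref{main}, for every Borel set $B\subset[0,t]\times E$,
$$e^{-Kt}\,\PP(\mathcal{S}(X)\cap B\neq\emptyset)\leq\PP(\mathcal{S}(Z)\cap B\neq\emptyset)\leq e^{Kt}\,\PP(\mathcal{S}(X)\cap B\neq\emptyset).$$
\end{thm}
\begin{pf}
If $B$ is open, take $f=\infty\cdot1_B$. Then $1-e^{-F(W)}$ is the indicator of $\{\mathcal{S}(W)\cap B\neq\emptyset\}$, and Theorem \ref{main} applies. A compact set $B$ meets $\mathcal{S}(W)$ if and only if all its open $1/n$-neighbourhoods do, which gives the compact case. Finally, the hitting functional of a random compact set is a Choquet capacity. Its value on a Borel set is therefore the supremum of its values on compact subsets.
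\end{pf}

\begin{rem}\rm
In the terminology of Peres \cite{Pe}, $\mathcal{S}(Z)$ and $\mathcal{S}(X)$ are intersection-equivalent. By successive conditioning, the probabilities that $k$ independent copies have a common point agree within a factor $e^{kKt}$. Letting $t\downarrow0$ shows that the two graphs hit a given set immediately with the \emph{same} probability. For instance, the Wiener-type test of Delmas and Dhersin \cite{DD} for super-Brownian motion holds unchanged for the classical Fleming-Viot process. The laws of $Z$ and $X$ are of course not equivalent, and we make no claim on exact Hausdorff measures, about which \cite{HZ} also asks.
\end{rem}

\section{Brownian mutation}
In this section $A=\frac12\Delta$ on $\RR^d$, $\Lambda_0=0$, and $Z_0$ is a probability on $\RR^d$. Bounded selection is allowed. By Proposition \ref{step}, $Z_t$ almost surely does not charge the point at infinity.

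\subsection{Polar sets}
Let $1<\alpha\leq2$ and $\alpha'=\alpha/(\alpha-1)$. The Bessel capacity of a compact set $B\subset\RR^d$ is
$$C_{2,\alpha'}(B)=\inf\big\{\|\varphi\|_{W^{2,\alpha'}}^{\alpha'}:\ \varphi\in C_c^\infty(\RR^d),\ \varphi\geq1\text{ on }B\big\}.$$
We say that $B$ is polar for a measure-valued process if, for every $x\notin B$ and $t>0$, the range $\mathcal{R}_t$ of the process started from $\delta_x$ almost surely misses $B$. Dynkin \cite{Dy} proved that $B$ is polar for super-Brownian motion with branching mechanism $cu^\alpha$ if and only if $C_{2,\alpha'}(B)=0$. The constant $c>0$ only rescales the mass. This process dies out, so its total range equals $\mathcal{R}_t$ for large $t$.

\begin{thm}\label{polar}
Assume that $\Lambda_1([0,r])\asymp r^{2-\alpha}$ as $r\downarrow0$, with $1<\alpha\leq2$. A compact set $B$ is polar for $Z$ if and only if $C_{2,\alpha'}(B)=0$. In particular, points are polar if and only if $d\geq2\alpha/(\alpha-1)$.
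\end{thm}
This covers the Beta$(2-\alpha,\alpha)$ measures and, for $\alpha=2$, every $\Lambda_1$ with an atom at $0$.

\medskip
\begin{pf}
By (\ref{psi}), $\Psi(u)\asymp u^\alpha$ for $u\geq1$ and $\Psi(u)\asymp u^2$ for $u\leq1$. Hence there are $c,C>0$ such that
$$cu^\alpha-cu\leq\Psi(u)\leq Cu^\alpha,\qquad u\geq0.$$
Replace $\Psi$ by $Cu^\alpha$ in the main term of Lemma \ref{key}. The new remainder is at most $K(1-e_f)$. If we use $cu^\alpha$ instead, the new remainder is at least $-K(1-e_f)-cme^{-m}\geq-(K+c)(1-e_f)$.

The lower bounds of Section 3 use only the upper bound on the remainder, and the upper bounds use only the lower bound. So the probability that $\mathcal{R}_t(Z)$ meets $B$ is at least $e^{-Kt}$ times the corresponding probability for the mechanism $Cu^\alpha$, and at most $e^{(K+c)t}$ times that for $cu^\alpha$. Dynkin's theorem gives the first claim. A point has zero capacity if and only if $2\alpha'\leq d$.
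\end{pf}

\subsection{Existence of a density}
For the classical process a density exists only in dimension one, see \cite{DH,KS}. For superprocesses with stable branching, see Fleischmann \cite{Fl}. Define $g_1(r)=1$, $g_2(r)=\log(e/r)$ and $g_d(r)=r^{2/d-1}$ for $d\geq3$, with $g_d(0)=\infty$ for $d\geq2$.

\begin{thm}\label{dens}
Let $\Lambda_1$ be any finite measure and let $t>0$. If $\int g_d\,d\Lambda_1<\infty$, then $Z_t$ is almost surely absolutely continuous. Otherwise $Z_t$ is almost surely singular.
\end{thm}
\begin{pf}
By (\ref{psi}),
$$J:=\int_0^1s^{d/2}\Psi(s^{-d/2})ds\asymp\int\Lambda_1(dr)\int_0^1\min(s^{-d/2},1/r)\,ds\asymp\int g_d\,d\Lambda_1.$$
Let $k_n$ be the uniform probability density on the ball of radius $1/n$ centred at $0$. For a finite measure $\mu$ and almost every $y$, $\br{\mu,k_n(\cdot-y)}$ converges to the density $\rho(\mu,y)$ of the absolutely continuous part $\mu^{ac}$. Put $a(t,\mu)=\EE_\mu|X_t^{ac}|$.

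Take expectations in Proposition \ref{step} with $f=\varepsilon k_n(\cdot-y)$. Let $n\to\infty$, divide by $\varepsilon$, let $\varepsilon\downarrow0$, and integrate in $y$. We obtain, for $s<t$,
$$e^{-K(t-s)}\EE[a(t-s,Z_s)]\leq\EE|Z_t^{ac}|\leq e^{K(t-s)}\EE[a(t-s,Z_s)].$$
We will show that, for all $t>0$ and all probabilities $\mu$, $a(t,\mu)=1$ if $J<\infty$ and $a(t,\mu)=0$ if $J=\infty$. The theorem then follows by letting $s\uparrow t$.

We use the usual method of fundamental solutions. Let $p_t$ be the heat kernel and $v^n_t=V_t(\varepsilon k_n)$. By (\ref{mild}),
\begin{equation}\label{mass}
v_t^n\leq\varepsilon S_tk_n\leq\varepsilon t^{-d/2},\qquad\|v_t^n\|_1+\int_0^t\|\Psi(v_s^n)\|_1ds=\varepsilon.
\end{equation}
Set $w_t=\liminf_nv_t^n\leq\varepsilon p_t$. Since $v_t^n(-y)=-\log\EE_{\delta_0}\exp(-\varepsilon\br{X_t,k_n(\cdot-y)})$, we have $v_t^n\to w_t$ almost everywhere. The convergence also holds in $L^1$, because $S_tk_n\to p_t$ in $L^1$. Hence
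$$\int\EE_\mu\big[1-e^{-\varepsilon\rho(X_t,y)}\big]dy=\int\Big(1-e^{-\int w_t(x-y)\mu(dx)}\Big)dy=\|w_t\|_1+O(\varepsilon^2),$$
and so $a(t,\mu)=\lim_{\varepsilon\downarrow0}\|w_t\|_1/\varepsilon$.

Suppose that $J<\infty$. As $\Psi(u)/u$ is non-decreasing, (\ref{mass}) gives $\|\Psi(v^n_s)\|_1\leq s^{d/2}\Psi(\varepsilon s^{-d/2})$. Moreover $\Psi(\varepsilon u)/\varepsilon$ decreases to $0$ as $\varepsilon\downarrow0$. By (\ref{mass}) and dominated convergence, $\|w_t\|_1=\varepsilon-o(\varepsilon)$. Thus $a(t,\mu)=1$.

Conversely, suppose that $\|w_t\|_1=\delta>0$ for some $t$ and $\varepsilon$. By (\ref{mass}), $\|w_s\|_1\geq\delta$ for $0<s\leq t$, and $\int_0^t\|\Psi(w_s)\|_1ds\leq\varepsilon$ by Fatou's lemma. Since $w_s\leq\varepsilon p_s$, there is $L$, independent of $s$, such that $w_s$ has mass at least $\delta/2$ in the ball of radius $L\sqrt s$. Jensen's inequality on this ball gives $\|\Psi(w_s)\|_1\geq cs^{d/2}\Psi(c's^{-d/2})$ for some $c,c'>0$. By (\ref{psi}), $\Psi(c'u)\asymp\Psi(u)$, and so $J<\infty$.
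\end{pf}

\section{Local extinction of the immigrants}
From now on we assume that $\Lambda_1\neq0$ and $\Lambda_1(\{1\})=0$. An atom at $1$ would allow a single event to replace the whole population.

\subsection{An integral test}
Give the immigrants a distinguished type, and let $x_t$ be its frequency. In the model of \cite{F}, this is the Feller process on $[0,1]$ with generator
\begin{align*}
\mathcal{A}g(x)={}&\int\big[xg(x+r(1-x))+(1-x)g(x-rx)-g(x)\big]\frac{\Lambda_1(dr)}{r^2}\\
&+\int\big[g(x+r(1-x))-g(x)\big]\frac{\Lambda_0(dr)}{r}.
\end{align*}
More generally, let $(x_t)$ be any adapted c\`adl\`ag process in $[0,1]$ such that
\begin{equation}\label{mp}
g(x_t)-\int_0^t\big(\mathcal{A}g(x_s)+b_sg'(x_s)\big)ds
\end{equation}
is a martingale for all $g\in C^2([0,1])$, where $b$ is progressively measurable and $|b_s|\leq\beta x_s$. The drift $b$ accounts for bounded selection, which may depend on the other types, and for mutation away from the distinguished type. Define
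$$H(q)=\int_1^q\frac{\Phi(u)}{\Psi(u)}du\quad(q>0),\qquad I=\int_1^\infty\frac{e^{H(q)}}{\Psi(q)}dq.$$

\begin{thm}\label{test}
\begin{itemize}
\item[i)] If $I=\infty$ and $x_0>0$, then almost surely $x_t>0$ and $x_{t-}>0$ for all $t>0$.
\item[ii)] If $I<\infty$ and $0<x_0<1$, then $x$ hits $0$ with positive probability. If $I<\infty$ and $x_0=0$, then almost surely $x$ vanishes at arbitrarily small positive times.
\item[iii)] Let $I<\infty$ and $x_0<1$. The set $\{t:x_t=0\}$ has positive Lebesgue measure with positive probability if and only if $H(\infty)<\infty$.
\end{itemize}
\end{thm}
These are the conditions found in \cite{FU} for CBI processes. When $\Lambda_0=0$, the condition $I<\infty$ reads $\int_1^\infty dq/\Psi(q)<\infty$. This is Schweinsberg's condition for coming down from infinity \cite{Sch}, in the form given in \cite{BLG3}. We postpone the proof to Section 6, and record here two estimates.

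Write $e_q(x)=e^{-qx}$. The computation of Lemma \ref{key}, with two types and $f$ equal to $q$ on the distinguished type and to $0$ on the other, gives
\begin{equation}\label{one}
\big|\mathcal{A}e_q(x_s)+b_se_q'(x_s)-(x_s\Psi(q)-\Phi(q))e_q(x_s)\big|\leq\omega(qx_s),
\end{equation}
where $\omega(m)=e^{-m}\Psi(-m)+(|\Lambda_0|+\beta)me^{-m}$. Here we used the first inequality in (\ref{D}), and the fact that (\ref{imm}) equals $e^{-m}(e^{rm}-1)e^{-rq}\leq rme^{-m}$, since $m=qx_s\leq q$. We have $\omega\leq K$. As $\Lambda_1(\{1\})=0$, dominated convergence shows that $\omega(m)\to0$ when $m\to\infty$.

Let $v_t(q)$ solve $\partial_tv=-\Psi(v)$ with $v_0=q$. Then $\exp(-\int_0^t\Phi(v_s(q))ds)=e^{H(v_t(q))-H(q)}$. Taking expectations in the martingale corresponding to (\ref{mart}), and bounding the remainder by $K$, we get
\begin{equation}\label{duh}
\Big|e^{H(q)}\,\EE[e^{-qx_t}]-e^{H(v_t(q))-x_0v_t(q)}\Big|\leq K\int_0^te^{H(v_s(q))}ds.
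\end{equation}
If $I<\infty$, then $\int_1^\infty dq/\Psi(q)<\infty$. As $q\to\infty$, $v_t(q)$ then increases to the number $v(t)$ defined by $\int_{v(t)}^\infty dq/\Psi(q)=t$.

\subsection{The zero set}
Suppose that $I<\infty$ and put $u_*(t)=e^{H(v(t))}$. This function is non-increasing, and
$$U_*(t):=\int_0^tu_*(s)ds=\int_{v(t)}^\infty\frac{e^{H(q)}}{\Psi(q)}dq<\infty.$$
By Theorem 1 of \cite{FU}, $u_*$ is a potential density for the zero set of the CBI process with mechanisms $(\Psi,\Phi)$.

Take $b=0$ and $x_0=0$. By Theorem \ref{test}, the point $0$ is regular for the Feller process $x$, so there is a local time $L$ at $0$. The closure $\mathcal{T}$ of the zero set is the closed range of a possibly killed subordinator, with potential measure $U(dt)=\EE_0[dL_t]$. We refer to \cite{Be} for these facts.

\begin{thm}\label{zero}
Assume that $I<\infty$ and that $\Phi$ is unbounded. For a suitable normalization of $L$, the measure $U$ has a density $u$ such that
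$$|u(t)-u_*(t)|\leq KU_*(t),\qquad t>0.$$
In particular $u(t)-u_*(t)\to0$ as $t\downarrow0$, and almost surely
$$\dim_H\mathcal{T}=\liminf_{t\downarrow0}\frac{\log U_*(t)}{\log t}.$$
\end{thm}
\begin{pf}
Let $u_q(t)=e^{H(q)}\EE_0[e^{-qx_t}]$. By (\ref{duh}), the functions $(u_q(t)-e^{H(v_t(q))})/U_*(t)$ are bounded by $K$. They converge weak-$*$ in $L^\infty$ along some sequence $q_n\to\infty$, while $e^{H(v_t(q))}\uparrow u_*(t)$. Hence the Laplace transforms $\hat u_{q_n}(\lambda)$ converge, for all $\lambda>0$, to that of a function $u\geq0$ satisfying the stated bound. This bound shows that $u$ is positive near $0$. It remains to identify $u$.

Let $\mathcal{G}_\lambda$ be the resolvent of $x$, let $T$ be the hitting time of $0$, and let $j(y)=\EE_y[e^{-T}]$. The times $T_k=\inf\{t:x_t<1/k\}$ increase to $T$, by quasi-left-continuity. The process is stochastically monotone, since it is given by a flow of bridges \cite{F}. Thus $\mathcal{G}_1e_q$ is maximal at $0$, and the strong Markov property gives
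$$j(y)\,\mathcal{G}_1e_q(0)\leq\mathcal{G}_1e_q(y)\leq e^{-q/k}+\EE_y[e^{-T_k}]\,\mathcal{G}_1e_q(0).$$
Since $\EE_0[x_t]\leq|\Lambda_0|t$, Jensen's inequality gives $\mathcal{G}_1e_q(0)\geq(1+|\Lambda_0|q)^{-1}$. Therefore $\mathcal{G}_1e_q/\mathcal{G}_1e_q(0)$ converges boundedly to $j$ as $q\to\infty$. By the resolvent equation,
$$\frac{\hat u(\lambda)}{\hat u(1)}=\lim_{n\to\infty}\frac{\mathcal{G}_\lambda e_{q_n}(0)}{\mathcal{G}_1e_{q_n}(0)}=1+(1-\lambda)\mathcal{G}_\lambda j(0).$$
The potentials $\ell_\lambda(y)=\EE_y\int_0^\infty e^{-\lambda t}dL_t$ satisfy $\ell_\lambda=\ell_1+(1-\lambda)\mathcal{G}_\lambda\ell_1$ and $\ell_1=\ell_1(0)j$. So $\ell_\lambda(0)/\ell_1(0)$ is given by the same formula. Hence $U$ is a constant multiple of $u(t)dt$.

The Hausdorff dimension of the range of a subordinator is its lower index, which equals $\liminf_{t\downarrow0}\log U([0,t])/\log t$, see Chapters 1 and 5 of \cite{Be}. Since $U([0,t])\sim U_*(t)$ as $t\downarrow0$, the last claim follows.
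\end{pf}

\begin{Example}\rm
Let $\Lambda_i(dr)=a_ir^{1-\alpha}dr$, with $1<\alpha<2$ and $a_i>0$. Then $\Psi(q)\asymp q^\alpha$ and $H(q)=(\alpha a_0/a_1)\log q+O(1)$ as $q\to\infty$. The immigrants can die out if and only if $\alpha a_0<(\alpha-1)a_1$. In that case $\dim_H\mathcal{T}=1-\frac{\alpha a_0}{(\alpha-1)a_1}$.
\end{Example}

\subsection{Times with finitely many families}
We now let each immigrant found its own family, labelled by its time of arrival. When $\Lambda_0=\theta\delta_0$, immigrants may be viewed as mutants, and this is the infinitely-many-alleles model with mutation rate $\theta$.

Let $W$ be a white noise on $\RR_+\times[0,1]$. Let $N_1$ and $N_0$ be Poisson measures with intensities $dt\,r^{-2}\Lambda_1(dr)\,dz$ and $dt\,r^{-1}\Lambda_0(dr)$, where $r\in(0,1]$ and $z\in[0,1]$. We take the three independent, and write $\tilde N_1$ for the compensated measure. For rational $s\geq0$, let $(x^s_t)_{t\geq s}$ solve
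\begin{align*}
dx_t={}&\sqrt{c_1}\int(1_{\{z\leq x_t\}}-x_t)W(dt,dz)+\int r(1_{\{z\leq x_{t-}\}}-x_{t-})\tilde N_1(dt,dr,dz)\\
&+c_0(1-x_t)dt+\int r(1-x_{t-})N_0(dt,dr),
\end{align*}
with $x_s^s=0$. By Dawson and Li \cite[Section 2]{DL}, this equation has a pathwise unique strong solution, and solutions stay ordered. Each $x^s$ has generator $\mathcal{A}$.

The number $x^s_t$ is the fraction of the population at time $t$ that descends from immigrants who arrived after time $s$. Thus $s\mapsto x^s_t$ is the tail of the distribution of labels. The set of times at which there are finitely many immigrant families is
$$\mathcal{E}=\big\{t>0:\ \{x_t^s:s\in\mathbb{Q}\cap[0,t)\}\text{ is a finite set}\big\}.$$
If the initial population has finitely many types, these are the times at which the whole population has finitely many types. When $\Phi$ is bounded, immigrants arrive at a finite rate and $\mathcal{E}=(0,\infty)$.

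\begin{thm}\label{fam}
Assume that $\Phi$ is unbounded and that $\Lambda_0(\{1\})=0$. If $I=\infty$, then $\mathcal{E}$ is almost surely empty. If $I<\infty$, then $\mathcal{E}$ is almost surely non-empty, and its Hausdorff dimension is that of $\mathcal{T}$.
\end{thm}
\begin{pf}
We first show that, almost surely,
\begin{equation}\label{young}
\inf_{s<t}x^s_{t-}=0\quad\text{for all }t>0.
\end{equation}
Fix $\varepsilon,\delta>0$ and integers $l,n\geq1$. Let $y^k$ be the solution started from $0$ at time $k/n$, with the atoms of $N_0$ of size greater than $\varepsilon$ deleted. It is a submartingale with drift at most $|\Lambda_0|$. The drift of its square is at most $(|\Lambda_1|+2|\Lambda_0|)y^k+\varepsilon|\Lambda_0|$. Its second moment at time $(k+1)/n$ is thus at most $Cn^{-2}+\varepsilon|\Lambda_0|n^{-1}$, where $C$ depends only on $M$.

Let $B_n$ be the event that $y^k$ exceeds $\delta$ during $[k/n,(k+1)/n]$ for some $k<ln$. Doob's inequality gives $\PP(B_n)\leq l\delta^{-2}(C/n+\varepsilon|\Lambda_0|)$. Suppose that the infimum in (\ref{young}) exceeds $\delta$ for some $t\leq l$, and choose $k$ with $k/n<t\leq(k+1)/n$. For large $n$ there is no deleted atom in $(k/n,t)$, so that $y^k=x^{k/n}$ on this interval. Hence $B_n$ occurs for all large $n$. By Fatou's lemma, this has probability at most $l\delta^{-2}\varepsilon|\Lambda_0|$. Letting $\varepsilon\downarrow0$ proves (\ref{young}).

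Now let $t\in\mathcal{E}$. Since $\Lambda_0$ and $\Lambda_1$ have no atom at $1$, all the $x^s_t$ are obtained from the $x^s_{t-}$ by one strictly increasing map. So the $x^s_{t-}$ also take finitely many values. By (\ref{young}), $x^s_{t-}=0$ for some rational $s<t$.

Each $x^s$ leaves $0$ immediately. Indeed, if $\tau$ is its initial holding time, then (\ref{mp}) with $g=e_q$ gives $\Phi(q)\EE[\tau]\leq1$ for all $q$. Thus $x^s$ is positive at rational times arbitrarily close to $s$. If $I=\infty$, Theorem \ref{test} applied at these times shows that $x^s_{t-}>0$ for all $t>s$. Hence $\mathcal{E}$ is empty.

If $I<\infty$, the set $\mathcal{E}$ contains the positive zeros of $x^0$. Apart from countably many jump times, it is contained in the union of the zero sets of the $x^s$. Theorems \ref{test} and \ref{zero} complete the proof.
\end{pf}

\begin{Example}\rm
Let $\Lambda_0=\theta\delta_0$ with $\theta>0$. Then $q\Phi(q)/\Psi(q)\to2\theta/c_1\in(0,\infty]$.
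\begin{itemize}
\item If $2\theta>c_1$, then $I=\infty$ and there are no exceptional times. This applies to every $\Lambda_1$ without an atom at $0$. The Beta case is the main theorem of \cite{BDMZ}.
\item If $2\theta<c_1$, then exceptional times exist and have dimension $1-2\theta/c_1$.
\item If $2\theta=c_1$, the answer depends on the multiple collisions. When there are none, $I=\infty$, in agreement with \cite{Sc}. Suppose instead that $\Lambda_1((0,r])\sim a/\log(1/r)$ as $r\downarrow0$. Then $\Psi(q)=\theta q^2+(a+o(1))q^2/(2\log q)$, so that
$$e^{H(q)}/\Psi(q)=q^{-1}(\log q)^{-a/c_1+o(1)}.$$
Exceptional times exist if $a>c_1$, and do not exist if $a<c_1$.
\end{itemize}
\end{Example}

\section{Proof of Theorem \ref{test}}
We apply (\ref{mp}) to truncations of the eigenfunctions used by Duhalde, Foucart and Ma \cite{DFM} for CBI processes. Fix $\lambda>0$ and set
$$P(q)=\exp\Big(\int_1^q\frac{\Phi(u)+\lambda}{\Psi(u)}du\Big),\qquad w(q)=\frac{P(q)}{\Psi(q)},\qquad m_n=\int_0^nw(q)dq.$$
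We have $P'=(\Phi+\lambda)w$, and $P(0+)=0$ because $\Psi(u)=O(u^2)$. Hence $m_n<\infty$. Moreover, $m_\infty<\infty$ if and only if $I<\infty$. Define
$$h_n(x)=\frac1{m_n}\int_0^ne^{-qx}w(q)dq,\qquad\omega_n(x)=\frac1{m_n}\int_0^n\omega(qx)w(q)dq\leq K.$$
Observe that
$$\int_0^n(x\Psi(q)-\Phi(q)-\lambda)e^{-qx}w(q)dq=\int_0^n(xP(q)-P'(q))e^{-qx}dq=-P(n)e^{-nx}.$$
Let $T_k=\inf\{t\geq0:x_t<1/k\}$ and $T=\lim_kT_k$. By (\ref{mp}), (\ref{one}) and optional stopping,
\begin{equation}\label{stop}
\Big|\EE\big[e^{-\lambda T_k}h_n(x_{T_k})\big]-h_n(x_0)+\frac{P(n)}{m_n}\EE\int_0^{T_k}e^{-\lambda s-nx_s}ds\Big|\leq\EE\int_0^{T}e^{-\lambda s}\omega_n(x_s)ds.
\end{equation}

\begin{lem}\label{no}
If $I=\infty$ and $x_0>0$, then $T=\infty$ almost surely.
\end{lem}
\begin{pf}
On $\{T_k<\infty\}$ we have $h_n(x_{T_k})\geq h_n(1/k)$, and $h_n(1/k)\to1$ as $k\to\infty$. So (\ref{stop}) yields
$$\EE[e^{-\lambda T}]\leq h_n(x_0)+\EE\int_0^Te^{-\lambda s}\omega_n(x_s)ds.$$
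Since $m_n\to\infty$ and $\omega$ vanishes at infinity, $h_n(x)$ and $\omega_n(x)$ tend to $0$ for every $x>0$. As $x_s>0$ for $s<T$, the right-hand side tends to $0$ by dominated convergence.
\end{pf}

\begin{lem}\label{yes}
Assume that $I<\infty$. Then $x_T=0$ almost surely on $\{T<\infty\}$, and
$$\EE[e^{-\lambda T}]\geq h_\infty(x_0)-K/\lambda.$$
The function $h_\infty$, which depends on $\lambda$, is continuous and satisfies $h_\infty(0)=1$.
\end{lem}
\begin{pf}
The process $x$ has a bounded drift, so $\EE[x_{T_k\wedge t}]\to\EE[x_{T\wedge t}]$. Also $x_{T_k\wedge t}\to x_t1_{\{T>t\}}$. Hence $\EE[x_T;T\leq t]=0$ for every $t$.

Since $w$ is integrable, there are real numbers $n\to\infty$ with $w(n)\leq1$, and so with $P(n)\leq\Psi(n)\leq|\Lambda_1|n^2$. As $x_s\geq1/k$ before $T_k$, the third term in (\ref{stop}) vanishes along this sequence. We obtain $\EE[e^{-\lambda T_k}]\geq h_\infty(x_0)-K/\lambda$, and we let $k\to\infty$. The properties of $h_\infty$ follow from $m_\infty<\infty$.
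\end{pf}

\begin{lem}\label{irr}
Assume that $I<\infty$ and $x_0<1$. For every $\delta>0$, there is $s$ such that $\PP(x_s<\delta)>0$.
\end{lem}
\begin{pf}
Let $\pi=\int_0^\infty e^{-s}\PP(x_s\in\cdot)ds$, and let $a$ be the minimum of its support. By right-continuity, $a\leq x_0<1$. Suppose that $a>0$, and choose $a<a'<a''<1$. A direct computation gives
$$\mathcal{A}e_q(z)=e^{-qz}\big[z\Psi(q(1-z))+(1-z)\Psi(-qz)-\Phi(q(1-z))\big].$$
By (\ref{mp}), $\EE\int_0^\infty e^{-s}(\mathcal{A}e_q+b_se_q'-e_q)(x_s)ds=-e^{-qx_0}<0$. With $C=|\Lambda_0|+\beta+1$, it follows that for $q\geq1$,
$$\int e^{-qz}\big[z\Psi(q(1-z))-Cq\big]\pi(dz)<0.$$
Since $\Psi$ is convex and $\int_1^\infty dq/\Psi(q)<\infty$, we have $\Psi(q)/q\to\infty$. For large $q$, the bracket is therefore at least $q$ on $[a,a'']$. The integral is then at least $qe^{-qa'}\pi([a,a'])-Cqe^{-qa''}$, which is positive for large $q$. This contradiction shows that $a=0$.
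\end{pf}

We can now conclude. Assertion \textit{i)} is Lemma \ref{no}. For the rest, let $I<\infty$. Condition (\ref{mp}) is preserved when the process is restarted at a stopping time, so our estimates apply conditionally on the past.

Take $\lambda=2K$ in Lemma \ref{yes}, and choose $\delta$ such that $h_\infty\geq3/4$ on $[0,\delta]$. From any point of $[0,\delta]$, the process hits $0$ with probability at least $1/4$. Together with Lemma \ref{irr}, this proves the first part of \textit{ii)}.

Next let $x_0=0$ and $T^+=\inf\{t>0:x_t=0\}$. Lemma \ref{yes}, applied at time $s>0$, gives
$$\EE[e^{-\lambda T^+}]\geq e^{-\lambda s}\big(\EE[h_\infty(x_s)]-K/\lambda\big).$$
Letting $s\downarrow0$ and then $\lambda\to\infty$, we get $T^+=0$ almost surely. This completes \textit{ii)}.

Finally, multiply (\ref{duh}) by $e^{-H(q)}$ and let $q\to\infty$. For $t>0$,
$$\Big|\PP(x_t=0)-e^{-H(\infty)}u_*(t)e^{-x_0v(t)}\Big|\leq Ke^{-H(\infty)}U_*(t).$$
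If $H(\infty)=\infty$, then $\PP(x_t=0)=0$ for all $t>0$, and the zero set is almost surely Lebesgue-null. If $H(\infty)<\infty$ and $x_0=0$, then $\PP(x_t=0)\to1$ as $t\downarrow0$, so the expected time spent at $0$ is positive. For $0<x_0<1$, we restart the process at time $T$, which is finite with positive probability. This proves \textit{iii)}. $\square$

\end{document}
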